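# A short proof of the Franks–Handel theorem on area-preserving groups with an infinite normal solvable subgroup

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a compact connected oriented surface of genus $0$, possibly with boundary. Let $\mathrm{Symp}^\infty_\mu(M)$ be the group of smooth diffeomorphisms that are isotopic to the identity and preserve a smooth area form $\mu$. A subgroup has *full support of finite type* if, for each of its elements $h\ne1$, the set $\operatorname{Fix}(h)$ is nowhere dense, and both it and its complement have finitely many components. Groups of real-analytic diffeomorphisms have this property.

**Theorem** (Franks–Handel [FH1]). *If $G\le \mathrm{Symp}^\infty_\mu(M)$ has full support of finite type and has an infinite normal solvable subgroup, then $G$ is virtually abelian.*

**Previous work.** The proof in [FH1], the only one I know of, rests on the structure theorem for area-preserving maps of zero entropy, proved in the 98-page paper [FH2]. That theorem supplies invariant annuli on which the rotation number is continuous and has essential level sets. Le Calvez and Tal [LT1, LT2] reproved and extended it using forcing theory, which is built on the equivariant Brouwer foliation theorem.

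**What is new.** We prove the full theorem without the structure theorem, forcing theory, transverse foliations or prime ends. The results we quote are classical and are listed in §2. No result of [FH1] or [FH2] is assumed.

The idea is to use only the periodic points given by the Poincaré–Birkhoff theorem, and the components of fixed sets that contain them.

* If these components separate two given points, area preservation produces invariant annuli at once.
* Otherwise they can be collapsed to punctures, which Thurston's classification puts in order. The order makes their rotation numbers into a homomorphism with finite kernel.

**Credit for ideas.** Lemma 3 and the passage from solvable to abelian subgroups adapt arguments of [FH1]. Lemma 2 is Franks' argument [F1], and Lemma 8 is Katok's [K2], as presented in [FH1]. The function $R$ is described in [F3]. Lemma 4 uses a version of the maximal cross-cut argument of Koropecki, Le Calvez and Tal [KLT]. Lemma 5 is an easy case of Le Calvez's linking theorem [L], treated in the Nielsen-theoretic spirit of Gambaudo, Kolev and Guaschi. All these lemmas are proved here.

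## 2. Conventions and classical facts

Collapse each boundary circle of $M$ to a point. Then $G$ acts faithfully on $S^2$, preserving orientation and area. For $h\neq 1$, the set $\operatorname{Fix}(h)\subset S^2$ is still nowhere dense and has finitely many components. Entropy refers to the action on $M$; zero entropy passes to every quotient. A set is *periodic* under a map or group if its orbit is finite.

Discs and annuli are open unless stated otherwise. A *cell* is the complement of a disc in $S^2$, that is, a non-separating proper continuum. We use the following plane topology freely.

* The complementary components of a continuum are discs. Those of a connected open set are cells.
* Collapsing finitely many disjoint cells to points gives a sphere.
* A cell in an annulus lifts homeomorphically to the universal cover.
* For disjoint continua $C,C'$, exactly one component $U(C,C')$ of $S^2\setminus(C\cup C')$ has closure meeting both. It is an annulus, with $C$ and $C'$ in different complementary cells.

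In the following theorems all homeomorphisms preserve orientation.

**(T1) Brouwer–Franks** [F1]. Let $F$ be a homeomorphism of the plane. Let $D_0,\dots,D_n=D_0$, with $n\geq1$, be discs that are pairwise equal or disjoint and satisfy $F(D_i)\cap D_i=\emptyset$. If each $D_i$, $i<n$, has a positive iterate meeting $D_{i+1}$, then $F$ has a fixed point. Hence, by Poincaré recurrence, an element of $G$ has a fixed point in each invariant disc.

**(T2) Cartwright–Littlewood** [CL]. A homeomorphism of the plane has a fixed point in each invariant non-separating continuum. Hence, with (T1), an element of $G$ has a fixed point in each invariant cell.

**(T3) Brown–Kister** [BK]. A homeomorphism of a connected oriented surface preserves each component of the complement of its fixed set.

**(T4) Kerékjártó** [CK]. A non-trivial homeomorphism of $S^2$ of finite order is conjugate to a rotation. In particular it has exactly two fixed points.

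**(T5) Franks** [F2]. Suppose a homeomorphism of $S^2$ preserves a finite non-atomic measure of full support and has three fixed points. Then it has infinitely many periodic points. (By the Oxtoby–Ulam theorem, such a measure may be taken to be area.)

**(T6) Thurston** [FM, Bo]. Let $h$ be a homeomorphism of $S^2$ of zero entropy, and $P$ a finite invariant set with $|P|\ge3$. Then $h$ has no pseudo-Anosov component relative to $P$. Thus it is isotopic rel $P$ to a map of finite order outside an invariant finite union of disjoint annuli, each with at least two points of $P$ on either side. In particular, a power of $h$ is isotopic to a product of powers of Dehn twists about disjoint curves.

When $|P|=4$, the pure mapping class group is the level-two subgroup of $PSL_2(\mathbb Z)$. Its elements are pseudo-Anosov or powers of Dehn twists. Non-trivial powers of twists about non-isotopic curves do not commute, and the group they generate contains a pseudo-Anosov element.

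**(T7) Katok** [K1]. A smooth diffeomorphism of $M$ of positive entropy has an interior hyperbolic periodic point with a transverse homoclinic point.

## 3. Discs and annuli

A *leaf* of $h\in G\setminus\{1\}$ is a component of $\operatorname{Fix}(h)$ that is a cell. Each such $h$ has finitely many leaves.

**Lemma 1.** *Let $h\in G\setminus\{1\}$.*

(a) *If $V$ is a connected invariant open set and $C\subset \operatorname{Fix}(h)$ is closed, then each component of $V\setminus C$ is invariant.*

(b) *Each invariant disc contains a leaf.*

(c) *If $C$ is a component of $\operatorname{Fix}(h)$ and $V$ is a component of $S^2\setminus C$, then $V$ and $S^2\setminus V$ each contain a leaf.*

*Proof.* (a) Each component of $V\setminus C$ contains a component of $V\setminus\operatorname{Fix}(h)$, which is invariant by (T3).

(b) Suppose that an invariant disc $D$ contains no component of $\operatorname{Fix}(h)$. Then $(S^2\setminus D)\cup\operatorname{Fix}(h)$ is a continuum. Its complementary components are invariant discs without fixed points, contradicting (T1). So $D$ contains a component $C$ of $\operatorname{Fix}(h)$. If $C$ is not a leaf, one of its complementary discs lies in $D$. That disc is invariant and contains fewer components of $\operatorname{Fix}(h)$, so we conclude by induction.

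(c) Apply (b) to $V$ and, unless $C$ is itself a leaf, to another component of $S^2\setminus C$. ∎

Suppose $h\in G$ preserves an annulus $U$ and each of its ends. Let $T$ generate the deck group of the universal cover $\tilde U$. Fix a continuous $\theta:\tilde U\to\mathbb R$ with $\theta\circ T=\theta+1$. The *displacement* $\theta\circ\tilde h-\theta$ of a lift $\tilde h$ is a function on $U$, and the *rotation number* $\rho(z)$ is its Birkhoff average at $z$. For periodic points it does not depend on $\theta$. Periodic points in the same periodic cell of $U$ have the same rotation number.

Call $z$ *regular* if $\rho(z)$ exists and, under each positive power of $h$, the point $z$ visits each of its neighbourhoods with positive lower frequency. Periodic points are regular. If the displacement is bounded, almost every point is regular.

On $S^2\setminus\{a,b\}$ we choose $\theta$ to extend to the closed annulus obtained by blowing up $a$ and $b$, or by restoring their boundary circles. Then every element of $G$ fixing $a$ and $b$ has bounded displacement.

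**Lemma 2.**

(a) *If $\tilde h$ has no fixed point, the rotation numbers of regular points are all positive or all negative.*

(b) *Every rational number strictly between the rotation numbers of two regular points is the rotation number of a periodic point.*

(c) *If $H\le G$ preserves $U$ and its ends, with bounded displacements, then each element of $[H,H]$ has a fixed point in $U$.*

*Proof.* (a) Take a relatively compact disc $D\subset U$, so small that a lift $\tilde D$ is disjoint from $\tilde h\tilde D$. Consider the integers $j$ such that some positive iterate of $\tilde D$ meets $T^j\tilde D$. Such integers exist by recurrence. By (T1), applied to translates of $\tilde D$, they are non-zero and have a common sign. Shrinking $D$ preserves this sign, so it is constant on the connected set $U$. A regular point of $D$ returns with positive frequency, and each return advances its lift by at least one translate in that direction.

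(b) For the rational number $p/q$, apply (a) to $T^{-p}\tilde h^q$.

(c) The integral of the displacement is a homomorphism on the group of lifts. So each $h\in[H,H]$ has a lift with $\int_U\rho\,d\mu=0$. Apply (a). ∎

**Lemma 3.** *Let $H\le G$ preserve each of two non-empty connected sets $P,P'$. Let $C_0,C_1,\dots$ be disjoint continua, each separating $P$ from $P'$.*

(a) *$gC_i$ meets $C_i$ for all $g\in H$.*

(b) *If $gC_i\cap C_j=\emptyset$ for all $g\in H$ and $i\ne j$, then $H$ is abelian.*

*Proof.* For a continuum $C$ separating $P$ from $P'$, let $V(C)$ be its complementary disc containing $P$. If $C,C'$ are two disjoint such continua, then $V(C)\cup C\subset V(C')$ or vice versa. So $V(C)$ and $V(C')$ have different areas, which proves (a).

For (b), the same observation lets us pass to a *nested* subsequence, in which $C_j$ separates $C_i$ from $C_k$ whenever $i<j<k$. Let $X_i$ be the closure of $\bigcup_{g\in H}gC_{3i}$. It is an invariant continuum by (a). The annulus $U(C_{3i+1},C_{3i+2})$ separates $X_i$ from every later $X_j$, so the $X_i$ are disjoint and nested.

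The annuli $U_i=U(X_i,X_{i+1})$, $i\geq1$, are therefore disjoint and invariant. Each is essential and relatively compact in the invariant annulus $U(X_{i-1},X_{i+2})$. Restricting a function $\theta$ from this larger annulus makes displacements on $U_i$ bounded.

Suppose $1\ne h\in[H,H]$. By Lemma 2(c), $h$ has a fixed point in every $U_i$. So one component $C$ of $\operatorname{Fix}(h)$ meets infinitely many $U_i$. For all but the first of these, $C$ meets both complementary cells of $U_i$. Then the components of $U_i\setminus C$ are invariant discs, so $U_i$ contains a leaf. This gives infinitely many leaves, a contradiction. ∎

## 4. Thin continua carry no twist

Let $a,b,x,y$ be periodic points of $k\in G$, with $a\ne b$ and $x,y\notin\{a,b\}$. Choose $n\ge1$ such that $k^n$ fixes them, and set
$$R_k(a,b;x,y)=\tfrac1n\big(\rho(x)-\rho(y)\big),$$
where $\rho$ is the rotation number of $k^n$ in $S^2\setminus\{a,b\}$, counted around $a$. Put $R_k=0$ if $a=b$. Equivalently, $nR_k$ is the winding number about $0$ of the cross-ratio
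$$\frac{(x-a)(y-b)}{(x-b)(y-a)}$$
along an isotopy from the identity to $k^n$. These two descriptions give the following properties.

* $R_k(a,b;x,y)=R_k(x,y;a,b)$, and $R_k(a,b;x,y)+R_k(a,b;y,z)=R_k(a,b;x,z)$.
* $R$ is invariant under conjugacy, $R_{k^m}=mR_k$, and $k\mapsto R_k$ is a homomorphism on the group fixing the four points.
* $R$ is unchanged on collapsing four disjoint periodic cells, one containing each point.
* For four distinct fixed points, $R$ depends only on the mapping class relative to them. For a Dehn twist it is $0$ if the curve separates $\{a,b\}$ from $\{x,y\}$, and $\pm1$ for the other two pairings.

Call a continuum *thin* if it is nowhere dense and has finitely many complementary components. By Lemma 1(c), the components of $\operatorname{Fix}(h)$ are thin for $h\neq1$.

**Lemma 4.** *Let $X$ be a thin continuum that is periodic under $k\in G$, and let $a,b\in X$ be periodic points. Then $R_k(a,b;x,y)=0$ for all periodic $x,y\notin\{a,b\}$.*

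*Proof.* Assume $a\ne b$. Pass to a power of $k$ that fixes $a,b$ and preserves each complementary disc $V$ of $X$. Each $V$ contains a fixed point $v$. We claim that, in the annulus $S^2\setminus\{a,b\}$, every periodic point $y\in\overline V$ satisfies $\rho(y)=\rho(v)$. The finitely many sets $\overline V$ cover $S^2$. So the claim leaves only finitely many rotation numbers of periodic points, and hence only one, by Lemma 2(b).

Suppose $\rho(y)\ne\rho(v)$. Then a power of $k$ has a lift $F$ that fixes each lift of $v$, preserves each lift of $V$, and satisfies $F\tilde y=T^p\tilde y$ with $p\neq0$. Choose a closed disc $D$ around $\tilde y$ such that the discs $D_j=F^jD$, $j=0,1,2$, are disjoint. They contain no fixed point of $F$.

The interior of $D$ meets infinitely many lifts of $V$. Otherwise $\tilde y$ would lie in the closure of a single lift $\tilde V$. Applying $T^{-np}F^n$, it would then lie in the closure of $T^{-np}\tilde V$ for every $n$.

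Let $\tilde V$ be a lift meeting the interior of $D$, and let $\tilde v\in\tilde V$ be the lift of $v$. The sets $\tilde V\cap\partial D_j$ form a locally finite family of disjoint, properly embedded lines in $\tilde V$. For each such line $\gamma$, let $s(\gamma)$ be the component of $\tilde V\setminus\gamma$ not containing $\tilde v$. These sets are nested or disjoint. Each lies in a maximal one, because a path from $\tilde v$ to $\gamma$ meets only finitely many lines. As $\tilde V$ has finite area, some $s(\gamma)$ has largest area.

Since $F$ preserves area, this maximum is attained on each of the three circles $\partial D_j$. A line attaining it cannot be separated from $\tilde v$ by another line. So $\tilde V$ contains a tripod joining $D_0,D_1,D_2$ and meeting them only at its endpoints. Three different lifts of $V$ now give a planar embedding of the graph $K_{3,3}$, which is impossible. ∎

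## 5. Elements of zero entropy

Let $h\in G\setminus\{1\}$, and let $W$ be a component of $S^2\setminus\operatorname{Fix}(h)$. Each complementary cell of $W$ contains a component of $\operatorname{Fix}(h)$. So these cells are invariant and finite in number, and each contains a leaf by Lemma 1(c). There are at least two, by (T1). Collapsing them gives a sphere $\hat W$, on which the fixed points of $h$ are exactly the collapsed cells.

**Lemma 5.** *Let $h\in G\setminus\{1\}$ have zero entropy. Let $b$ be a fixed point and $z$ a non-fixed periodic point. Then there is a leaf $L\not\ni b$ such that, for every $c\in L$, the rotation number of $z$ in $S^2\setminus\{c,b\}$ is not an integer.*

*Proof.* Take $W\ni z$ and identify $\hat W$ with $\mathbb C\cup\{\infty\}$, where $b$ maps to $\infty$. It suffices to find a fixed point $c\in\mathbb C$ about which $z$ has non-integral rotation number. Let $O$ be the orbit of $z$, and put $m=|O|$.

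Let $h'$ be the model of $h$ relative to $O\cup\{\infty\}$ given by (T6), and let $S$ be its finite-order piece containing $\infty$. Call the complementary discs of $S$ and the points of $O\cap S$ *holes*. There are at least two holes. Each meets $O$, so $h'$ permutes them transitively. By (T4), $h'|_S$ is conjugate to a rotation, through an angle $2\pi t$ with $t\notin\mathbb Z$, about $\infty$ and a point $c'$ outside the holes. Thus $c'$ is the only fixed point of $h'$ in $\mathbb C$, and it has index $1$. The rotation number of $z$ about $c'$ is $t$ modulo $1$; in particular $mt\in\mathbb Z$.

Consider the compact cyclic branched cover of $\hat W$ given by
$$\eta^m=\prod_{w\in O}(\zeta-w).$$
It is unbranched at $\infty$. Continuing $\eta$ along an isotopy of $\mathbb C$ from the identity to $h$, moving both $\zeta$ and $O$, defines a lift $\hat h$ that fixes the points over $\infty$. Over a fixed point $c\in\mathbb C$, this lift multiplies $\eta$ by $e^{2\pi i r}$, where $r$ is the rotation number of $z$ about $c$.

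The same holds for $h'$. So $\hat h'$, followed by the deck transformation $\eta\mapsto e^{-2\pi it}\eta$, has exactly $m$ fixed points, each of index $1$. The corresponding lift of $h$ is isotopic to it, so it has a fixed point by the Lefschetz theorem. That point lies over some $c\in\mathbb C$ with $r\equiv t\pmod 1$. ∎

**Lemma 6.** *Let $f\in G\setminus\{1\}$ have zero entropy and at least three fixed points. Then there are disjoint continua $L_a,L_b,C_0,C_1,\dots$ and points $a\in L_a$, $b\in L_b$, $z_i\in C_i$ with the following properties.*

* *$L_a$ and $L_b$ are leaves of $f$, and each $C_i$ is a component of the fixed set of a positive power of $f$.*
* *The $z_i$ have distinct rotation numbers in $S^2\setminus\{a,b\}$.*
* *Either* (i) *every $C_i$ separates $L_a$ from $L_b$, or* (ii) *every $C_i$ is a leaf of a power of $f$.*

*Proof.* By (T4), $f$ has infinite order. Choose a point $b$ in a leaf $L_b$, and a component $W$ of $S^2\setminus\operatorname{Fix}(f)$. We first find a point $a$ in another leaf $L_a$, and a regular point with non-integral rotation number in $S^2\setminus\{a,b\}$.

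If $W$ is an annulus, take $L_a$ in the complementary cell not containing $b$, and apply Lemma 2(a) to every lift of $f|_W$. Otherwise (T5), applied to $\hat W$ with the measure $\mu|_W$, gives a periodic point in $W$, and Lemma 5 applies.

A third fixed point has integral rotation number. So Lemma 2(b) gives infinitely many periodic points $z_i$ with distinct rotation numbers. Let $n_i$ be the period of $z_i$, and $C_i$ its component in $\operatorname{Fix}(f^{n_i})$. If $C_i$ met $C_j$ with $i\neq j$, both would lie in one component of $\operatorname{Fix}(f^{n_in_j})$. Lemma 4 would then give $R_f(z_i,z_j;a,b)=0$, which is false. So the $C_i$ are disjoint. Discard the at most two that contain $a$ or $b$; the others miss $L_a\cup L_b$.

If infinitely many $C_i$ separate $a$ from $b$, keep those and obtain (i). Otherwise keep those for which $a,b$ lie in one complementary disc $V_i$. The cell $S^2\setminus V_i$ contains a leaf of $f^{n_i}$, whose points have the same rotation number as $z_i$. These leaves are disjoint for the same reason as before, and they give (ii). ∎

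**Lemma 7.** *Let $f,h\in G$ commute and fix distinct points $a,b$, and let $h\ne1$ have zero entropy. Consider the common periodic points $z\in S^2\setminus\{a,b\}$ whose $h$-rotation number is an integer. Their $f$-rotation numbers form a finite set.*

*Proof.* The components of $\operatorname{Fix}(h)$ are thin and $f$-periodic. By Lemma 4, each contributes at most one value.

Using (T2), choose an $f$-periodic point in each leaf of $h$. Suppose $z\notin\operatorname{Fix}(h)$. By Lemma 5, $z$ has non-integral $h$-rotation number in $S^2\setminus\{c,b\}$ for one of the chosen points $c$. Thus $c\neq a$, and
$$R_h(c,b;z,a)\notin\mathbb Z,\qquad R_h(a,b;z,c)\in\mathbb Z.$$

By (T6), a power of $h$ is a power of a Dehn twist relative to $\{a,b,c,z\}$. So the values of $|R_h|$ for the three pairings of these points are $0,s,s$ for some $s$. The display forces $s\notin\mathbb Z$ and $R_h(a,b;z,c)=0$. Hence the twist is non-trivial, and its curve separates $\{a,b\}$ from $\{z,c\}$.

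A power of $f$ fixes the four points and commutes with this mapping class. So it is a power of the twist about the same curve, and $R_f(a,b;z,c)=0$. There are only finitely many choices of $c$. ∎

## 6. Proof of the theorem

**Lemma 8.** *If $k\in G$ has positive entropy, its centralizer $C_G(k)$ is virtually cyclic.*

*Proof.* By (T7), after passing to a power, $k$ has a saddle fixed point $p$ with positive eigenvalues and a transverse homoclinic point $q$. The fixed points in $M$ with these eigenvalues form a closed discrete set, which is finite. So a finite-index subgroup $H\le C_G(k)$ fixes $p$ and preserves its four branches.

Linearize $k$ on each of the curves $W^s(p)$ and $W^u(p)$ [S]. A differentiable map of the line that commutes with a linear contraction is linear. So each $g\in H$ acts on these curves by factors $\lambda(g)$ and $\lambda(g)^{-1}$, where $\lambda:H\to\mathbb R_{>0}$ is a homomorphism.

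If $\lambda(g)$ is close to $1$, then $gq$ is close to $q$ along both curves. Transversality gives $gq=q$, so $\lambda(g)=1$. Thus $\lambda(H)$ is discrete.

If $\lambda(g)=1$, then $g$ fixes both curves pointwise. Long compact arcs of the two curves cross at arbitrarily many points $k^nq$, so their union has arbitrarily many complementary discs. By Lemma 1, $g=1$. Hence $H$ is cyclic. ∎

**Proposition 9.** *Let $A$ be an infinite normal abelian subgroup of $G$, and let $N=C_G(A)$. Then at least one of the following holds.*

1. *$G$ is virtually abelian.*
2. *$N$ is virtually abelian, and some element of $A$ of infinite order has a centralizer of finite index in $G$.*

*Proof.* We distinguish three cases.

### Case A: some $k\in N$ has positive entropy

By Lemma 8, $A\le C_G(k)$ is virtually cyclic and contains a power $k^m\ne1$. So $\operatorname{Aut}(A)$ is finite, and $N$ has finite index in $G$. Since $N\le C_G(k^m)$, the group $G$ is virtually cyclic.

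### Case B: every non-trivial element of $A$ has exactly two fixed points

Let $\{p,p'\}$ be the fixed set of one of them. The subgroup $A_0\le A$ fixing both points has index at most $2$, and all its non-trivial elements have this fixed set. For $g\in G$ the group $A_0\cap gA_0g^{-1}$ is non-trivial, so $g$ preserves $\{p,p'\}$. Passing to subgroups of index at most $2$, we may assume that $G$ fixes $p$ and $p'$. By (T1) and (T2),

$$\text{every $A$-periodic disc or cell contains $p$ or $p'$.}\tag{$*$}$$

By Lemma 2(c), every commutator in $G$ has a third fixed point. Hence $[G,A]=1$, so $N=G$. By Case A we may assume that all elements of $G$ have zero entropy.

Suppose that some commutator $f$ is non-trivial, and apply Lemma 6 to it. All the resulting continua are $A$-periodic. By $(*)$, the leaves $L_a,L_b$ contain one of $p,p'$ each, and alternative (i) holds.

Suppose that $gC_i$ meets $C_j$ for some $g\in G$ and $i\neq j$. By Lemma 3(a), $C_i\cup gC_i\cup C_j$ is a continuum. It is nowhere dense, so it has a complementary disc inside $U(C_i,C_j)$. This disc is $A$-periodic by finiteness of area, and it misses $p$ and $p'$. That contradicts $(*)$. So Lemma 3(b) applies, and $G$ is abelian.

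### Case C: neither of the above

Now every element of $N$ has zero entropy. Some $f\in A\setminus\{1\}$ has at least three fixed points, since Lemma 1(c) always gives two. Take $L_a,L_b,C_i$ and $a,b,z_i$ from Lemma 6.

**Step 1: clusters.** A *piece* is a component of $\operatorname{Fix}(h)$ for some $h\in A$ of infinite order. The group $G$ permutes the pieces, and each piece is $N$-periodic. A *cluster* is the union of all pieces that can be reached from a given one by a finite chain of pieces in which consecutive terms meet. Clusters are connected, pairwise disjoint, and permuted by $G$.

*Every connected finite union of pieces is thin.* Argue by induction, adding a piece $C\subset\operatorname{Fix}(h)$ that meets a thin union $X$. A power $h^m\neq1$ preserves each complementary disc of $X$. By Lemma 1(a),(b), each complementary disc of $X\cup C$ contains a leaf of $h^m$. So there are finitely many.

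Lemma 4 therefore gives, for $k\in N$ and $k$-periodic points,
$$R_k(u,u';x,y)=0\quad\text{if $u,u'$ lie in one cluster.}\tag{1}$$
Since $R_f(a,b;z_i,z_j)\neq0$ for $i\ne j$, the clusters $\alpha\ni a$ and $\beta\ni b$ are distinct, and so are the clusters $\xi_i\ni z_i$. Discard the at most two $\xi_i$ that equal $\alpha$ or $\beta$, and renumber.

From now on, a *leaf* means a piece that is a cell.

*The cluster of a leaf $L$ has finite $G$-orbit.* Let $L$ be one of the $n$ components of $\operatorname{Fix}(h)$. For every $g\in G$, the element $h$ commutes with $ghg^{-1}$, so $h^{n!}$ preserves $gL$. By (T2), $gL$ meets one of the finitely many components of $\operatorname{Fix}(h^{n!})$.

**Step 2: alternative (i).** The subgroup $H$ preserving $\alpha$ and $\beta$ has finite index. Each $C_i$ separates these connected sets. For $g\in H$, the piece $gC_i$ meets $C_i$ by Lemma 3(a). So it lies in $\xi_i$ and misses every other $C_j$. By Lemma 3(b), $H$ is abelian.

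Assume from now on that (ii) holds. Let $G_0$ be the finite-index subgroup preserving each of $\alpha,\beta,\xi_0$. By (T2), every leaf contains a periodic point of each $k\in N$. So by (1), $R_k$ is well defined on quadruples of distinct clusters containing leaves.

**Step 3: rotation numbers are constant on orbits.** Let $Z$ be the finite $G_0$-orbit of some $\xi_i$. We claim that
$$R_k(\alpha,\beta;x,y)=0\quad\text{for all $k\in N$ and distinct $x,y\in Z$.}\tag{2}$$

Choose a leaf in each cluster of $Z\cup\{\alpha,\beta\}$, and collapse these leaves to points. A finite-index subgroup $N'\le N$ preserves each of them and so acts on the quotient sphere. By (T6), its classes relative to four points $\alpha,\beta,x,y$ are all powers of a single Dehn twist.

Write $x\prec y$ if one of these classes is non-trivial and the twist curve separates $\{\alpha,x\}$ from $\{y,\beta\}$. Equivalently, some $k\in N$ satisfies
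$$R_k(\alpha,\beta;x,y)\ne0=R_k(\alpha,x;y,\beta).$$
Since $N$ is normal, this description shows that $\prec$ is $G_0$-invariant.

If (2) fails for $x,y$, then $x\prec y$ or $y\prec x$. As $G_0$ is transitive on $Z$, every element of $Z$ then has a successor. So $\prec$ has a cycle.

Choose $k\in N'$ with $R_k(\alpha,\beta;x,y)\neq0$ for all pairs $x\prec y$. This is possible because finitely many non-zero homomorphisms to $\mathbb Z$ can be made non-zero simultaneously. By (T6), relative to all the collapsed points, a power of $k$ is a product of powers of twists about disjoint curves. Those curves that separate $\alpha$ from $\beta$ are nested. Let $n(x)$ be the number of them that separate $\alpha$ from $x$.

If $x\prec y$, then one of these curves separates $\{\alpha,x\}$ from $\{y,\beta\}$, as we see by forgetting the other points. Hence $n(x)<n(y)$. So $\prec$ has no cycle, and (2) is proved.

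**Step 4: a homomorphism with finite kernel.** On $N_0=N\cap G_0$ define
$$\phi_i(k)=R_k(\alpha,\beta;\xi_i,\xi_0),\qquad i\ge1.$$
By (2), for $g\in G_0$,
$$\phi_i(g^{-1}kg)=R_k(\alpha,\beta;g\xi_i,\xi_0)=\phi_i(k).\tag{3}$$

Each $\phi_i$ is a homomorphism on a normal subgroup $N''\le N_0$ of finite index $d$ that preserves $L_a,L_b,C_0,C_i$. Compose this homomorphism with the transfer $N_0\to N''/[N'',N'']$ and divide by $d$. The transfer of $k\in N''$ is a product of $d$ conjugates of $k$, so by (3) the result agrees with $\phi_i$ on $N''$. Since $\phi_i(k^n)=n\phi_i(k)$, they agree on all of $N_0$. Thus
$$\Phi=(\phi_i)_{i\geq1}:N_0\to\mathbb Q^{\mathbb N}$$
is a homomorphism.

Let $N_1\le N_0$ be the finite-index subgroup preserving each of $L_a,L_b,C_0$, and let $h\in N_1\cap\ker\Phi$. By (T2), we may re-choose the points within their leaves so that $a,b,z_0$ are fixed by $h$ and every $z_i$ is $h$-periodic. As $\Phi(h)=0$, each $z_i$ has the same $h$-rotation number as $z_0$, which is an integer. Their $f$-rotation numbers are distinct, so Lemma 7 forces $h=1$.

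Hence $N_1$ is abelian and $\ker\Phi$ is finite. Take a power $f^m\ne1$ in $N_0$. By (3), all its $G_0$-conjugates lie in one coset of $\ker\Phi$. So its centralizer has finite index, and conclusion 2 holds. ∎

### Conclusion

Let $H$ be the last infinite term of the derived series of the given normal solvable subgroup. Then $H$ is normal in $G$, and $[H,H]$ is finite. If $[H,H]=1$, put $A=H$.

Otherwise, by (T4), the fixed points of the non-trivial elements of $[H,H]$ form a finite $G$-invariant set with at least two points. Replace $G$ by the pointwise stabilizer of this set, and put $A=H\cap G$. A commutator in $A$ has finite order and, by Lemma 2(c), at least three fixed points. So it is trivial.

In either case $A$ is infinite, abelian and normal. By Proposition 9, either $G$ is virtually abelian, or some $f$ of infinite order has a centralizer $G'$ of finite index. In the latter case, apply Proposition 9 to $G'$ and its central subgroup $\langle f\rangle$. Now $N=G'$, so both conclusions imply that $G'$ is virtually abelian. Hence $G$ is virtually abelian. ∎

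## References

[BK] M. Brown, J. M. Kister, *Invariance of complementary domains of a fixed point set*, Proc. Amer. Math. Soc. 91 (1984), 503–504.

[Bo] P. Boyland, *Topological methods in surface dynamics*, Topology Appl. 58 (1994), 223–298.

[CK] A. Constantin, B. Kolev, *The theorem of Kerékjártó on periodic homeomorphisms of the disc and the sphere*, Enseign. Math. 40 (1994), 193–204.

[CL] M. L. Cartwright, J. E. Littlewood, *Some fixed point theorems*, Ann. of Math. 54 (1951), 1–37.

[F1] J. Franks, *Generalizations of the Poincaré–Birkhoff theorem*, Ann. of Math. 128 (1988), 139–151.

[F2] J. Franks, *Area preserving homeomorphisms of open surfaces of genus zero*, New York J. Math. 2 (1996), 1–19.

[F3] J. Franks, *Rotation numbers for $S^2$ diffeomorphisms*, arXiv:1412.8193.

[FH1] J. Franks, M. Handel, *Some virtually abelian subgroups of the group of analytic symplectic diffeomorphisms of $S^2$*, arXiv:1204.3961.

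[FH2] J. Franks, M. Handel, *Entropy zero area preserving diffeomorphisms of $S^2$*, Geom. Topol. 16 (2012), 2187–2284.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[K1] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980), 137–173.

[K2] A. Katok, *Hyperbolic measures and commuting maps in low dimension*, Discrete Contin. Dynam. Systems 2 (1996), 397–411.

[KLT] A. Koropecki, P. Le Calvez, F. A. Tal, *A triple boundary lemma for surface homeomorphisms*, arXiv:1711.00920.

[L] P. Le Calvez, *Pourquoi les points périodiques des homéomorphismes du plan tournent-ils autour de certains points fixes ?*, Ann. Sci. Éc. Norm. Supér. 41 (2008).

[LT1] P. Le Calvez, F. A. Tal, *Forcing theory for transverse trajectories of surface homeomorphisms*, Invent. Math. 212 (2018).

[LT2] P. Le Calvez, F. A. Tal, *Topological horseshoes for surface homeomorphisms*, Duke Math. J. 171 (2022).

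[S] S. Sternberg, *Local $C^n$ transformations of the real line*, Duke Math. J. 24 (1957), 97–102.
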